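# A short proof of front selection in a cancer stem cell invasion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avery proved that cancer stem cells in a two-species tumor model invade at the linear spreading speed, with Bramson's logarithmic delay. His proof combines geometric singular perturbation theory, spectral analysis and a general front selection theorem. We give a short, self-contained proof based on the scalar maximum principle and the heat kernel. It also gives more: convergence to the front, for all parameter values and all nonnegative invasion data.

## 1. Introduction

Let $\alpha,\varepsilon>0$. The densities $u$ of cancer stem cells and $v$ of tumor cells solve

$$
\begin{aligned}
u_\tau&=u_{XX}+(1-u-v)u,\\
\varepsilon v_\tau&=\varepsilon v_{XX}+(1-\varepsilon)(1-u-v)u+(1-u-v)v-\alpha v
\end{aligned}
\tag{1}
$$

for $\tau>0$ and $X\in\mathbb R$. Put $r=\min(\alpha,1)$. We study the invasion of the state $(0,1-r)$ by the state $(1,0)$.

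### Previous results

The model goes back to Hillen, Enderling and Hahnfeldt [11]. Shyntar, Patel, Rhodes and Hillen [13] studied invasion in the limit $\varepsilon=0$.

For $\varepsilon>0$, the best result we know is the main result of Avery [2], stated there as Theorem 2 for $\alpha<1$ and Theorem 3 for $\alpha>1$. Call bounded data *invasion data* if they tend to $(1,0)$ at $-\infty$ and equal $(0,1-r)$ for large $X$.

> Let $\alpha\ne1$ and let $\varepsilon$ be sufficiently small. There is a front of speed $2\sqrt r$ connecting $(1,0)$ to $(0,1-r)$. For each $\delta>0$ there exist invasion data whose solution, shifted by $2\sqrt r\,\tau-\frac{3}{2\sqrt r}\log\tau+X_\infty+o(1)$, is uniformly within $\delta$ of this front for all large $\tau$.

Theorem 1 of [2] concerns $u\equiv0$ and is quoted there from Bramson's scalar theory [6].

The only proof we know is the original one. It constructs the front by Fenichel reduction and Fredholm theory. It then proves spectral stability using further slow manifold reductions, exponential dichotomies in three scaling regimes, and a Lyapunov–Schmidt reduction. Finally it applies the nonlinear selection theorem of [3], which builds on [4].

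### What is new

**Theorem.** *Let $\alpha>0$ and $\varepsilon>0$. System (1) has a traveling wave $(U_*,V_*)(X-2\sqrt r\,\tau)$, with limits $(1,0)$ at $-\infty$ and $(0,1-r)$ at $+\infty$, that has the following property. Suppose $u_0,v_0\in L^\infty(\mathbb R)$ are nonnegative and*

$$
\liminf_{X\to-\infty}u_0(X)>0,\qquad (u_0,v_0)(X)=(0,1-r)\ \text{ for all large }X .
$$

*Then the solution is global, and for some $X_\infty\in\mathbb R$,*

$$
\lim_{\tau\to\infty}\ \sup_{X\in\mathbb R}\Big|(u,v)\Big(\tau,\,X+2\sqrt r\,\tau-\frac{3}{2\sqrt r}\log\tau+X_\infty\Big)-(U_*,V_*)(X)\Big|=0 .
$$

This contains both of Avery's theorems: the step function joining $(1,0)$ to $(0,1-r)$ works for every $\delta$. It also removes the restrictions on $\alpha$ and $\varepsilon$, and gives the full convergence that was expected but not proved in [2].

The proof uses none of the machinery listed above, and no prior result on fronts, even for scalar equations. It has three main steps.

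1. One explicit barrier bounds the solution ahead of the front.
2. Duhamel's formula turns this upper bound into tail asymptotics.
3. A pointwise inequality shows that the tail determines an entire solution uniquely.

Compactness then gives the existence of the front and convergence to it at the same time.

### Sources of ideas

The principle that the diffusive tail determines the shift, and barriers of the form $ye^{-y}$ times a Gaussian, come from the scalar theory [10, 12]; see also [1]. The nonlinearity is treated as a source term in [5].

Guo and Shimojo [9] used a pointwise inequality for relative entropy to prove stability of given waves in systems with equal diffusivities. Lemma 4 is a variant of their idea, with the Hellinger distance between two entire solutions. Behind the front we use a classical Volterra–Goh Lyapunov function [8], in the manner of [7].

### Tools and notation

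We use local existence and interior estimates for semilinear heat equations, Duhamel's formula, and the weak and strong maximum principles for bounded solutions of scalar parabolic inequalities.

Write $D=\partial_t-\partial_x^2$ and $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$. If $\Phi$ is smooth and convex and $f$ is vector-valued, the chain rule gives

$$
D\,\Phi(f)\le\nabla\Phi(f)\cdot Df. \tag{2}
$$

Constants $C$ may change from line to line. They may depend on $\alpha$, $\varepsilon$ and the solution, but not on space or time variables.

## 2. Normal form and boundedness

The total density $w=u+v$ satisfies

$$
\varepsilon(w_\tau-w_{XX})=\alpha u+w(1-\alpha-w).
$$

Set

$$
t=1+r\tau,\qquad x=\sqrt r\,X,\qquad w=1-r+rq,\qquad \beta=\frac{|1-\alpha|}{r},\qquad a=1+\beta .
$$

Thus $w=r(\beta+q)$ if $\alpha\le1$, and $w=q$ if $\alpha\ge1$. In both cases $w(1-\alpha-w)=-r^2(\beta+q)q$ and $\alpha=r^2a$. So (1) becomes

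$$
Du=(1-q)u,\qquad \varepsilon Dq=au-(\beta+q)q. \tag{3}
$$

Now $(1,1)$ invades $(0,0)$, and the initial time is $t=1$. After a translation, $u(1,x)=q(1,x)=0$ for $x>0$.

**Lemma 1.** *The solution is global and bounded, and for some $C_0>0$,*

$$
\beta+q\ge0,\qquad q\ge-C_0t^{-3/2}.
$$

*Moreover $u>0$ for $t>1$, and $u$ is bounded away from zero on every set $[2,T]\times(-\infty,x_0]$.*

*Proof.* Take an interval $[1,T]$ on which the solution is bounded. There $u$ and $w$ solve linear equations with bounded coefficients, and the source in the equation for $w$ is a positive multiple of $u$. Hence, for some $c_T>0$,

$$
u(t)\ge c_T\,G_{t-1}*u(1),\qquad w(t)\ge c_T\,G_{t-1}*w(1). \tag{4}
$$

This gives the lower bounds on $u$. It also gives $w\ge0$, and hence $\beta+q\ge0$.

Let $E=u+\frac{\varepsilon}{2a}(q-2)^2$. By (2) and (3),

$$
DE\le-u-\tfrac1a(q-2)(\beta+q)q\le C-E .
$$

Here $C$ depends only on $\beta$ and $\varepsilon$, because $q\ge-\beta$ and the cubic term dominates for large $q$. The maximum principle bounds $E$ independently of $T$. So the solution is global and bounded.

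If $\alpha\ge1$, then $q=w\ge0$. If $\alpha<1$, then $w(1,\cdot)$ is bounded away from zero outside a bounded interval. By (4), $q(2,\cdot)\ge b_0$ for some $b_0\in(-\beta,0)$. Since $u\ge0$, comparison gives $q\ge b(t)$ for $t\ge2$, where $\varepsilon b'=-(\beta+b)b$ and $b(2)=b_0$. This function tends to zero exponentially. ∎

## 3. An explicit barrier

Put

$$
\ell(t)=\tfrac32\log t,\qquad \sigma(t)=2t-\ell(t),\qquad y=x-\sigma(t).
$$

**Lemma 2.** *For $t\ge1$ and $y\ge1$,*

$$
u+|q|\le C\,y\,e^{-y-y^2/(8t)}.
$$

*Proof.* Let $\theta=t+\sqrt t$ and $K=C_0+3$, and define

$$
\bar u=y\exp\Big(-y-\frac{y^2}{4\theta}-\frac{2K}{\sqrt t}\Big).
$$

In the variables $(t,y)$ we have $D=\partial_t-(2-\frac3{2t})\partial_y-\partial_y^2$. With $P=y/(2\theta)$, differentiation gives

$$
\frac{D\bar u}{\bar u}=1+\Big(\frac{P^2}{2\sqrt t}-\frac{3P}{2t}\Big)+\Big(\frac3{2\theta}-\frac3{2t}\Big)+\frac{K}{t^{3/2}}+\frac{3}{2ty}.
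$$

The first bracket is at least $-\frac98t^{-3/2}$ and the second is at least $-\frac32t^{-3/2}$. Together with Lemma 1, this shows that on $y\ge1$,

$$
D\bar u\ge(1+C_0t^{-3/2})\bar u,\qquad Du\le(1+C_0t^{-3/2})u .
$$

In this region $u$ and $q$ vanish at $t=1$. On the boundary $y=1$ they are bounded, while $\bar u\ge e^{-2-2K}$. The maximum principle gives $u\le C\bar u$.

Next regard $\mathcal L=\varepsilon D+(\beta+q)$ as a linear operator. Since $\beta+q\ge0$, we have $\mathcal L\bar u\ge\varepsilon\bar u$. Also $|\mathcal Lq|=au\le C\bar u$. The maximum principle applied to $\pm q$ gives $|q|\le C\bar u$. The lemma follows because $\theta\le2t$. ∎

## 4. The tail

**Lemma 3.** *There are constants $A>0$ and $C$ such that, for every $y>0$,*

$$
\limsup_{t\to\infty}\big|e^yu(t,\sigma(t)+y)-Ay\big|\le C .
$$

*Proof.* Let $Z(t,\xi)=e^\xi u(t,2t+\xi)$ and $\mu(t,\xi)=q(t,2t+\xi)Z(t,\xi)$. The first equation of (3) becomes

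$$
Z_t=Z_{\xi\xi}-\mu .
$$

We have $Z=t^{-3/2}e^yu$ with $y=\xi+\ell(t)$. Using boundedness for $y\le1$ and Lemma 2 for $y\ge1$, we obtain

$$
|\mu(t,\xi)|\le Ct^{-3/2}e^{-|\xi+\ell(t)|/2}, \tag{5}
$$

$$
\int_{\mathbb R}|\xi|^kZ(t,\xi)\,d\xi\le Ct^{(k-1)/2}\qquad(0\le k\le3). \tag{6}
$$

For (6) we also used $|\xi|\le|y|+C\sqrt t$.

*Step 1: the constant $A$.* Let $N(t)=\int_0^\infty\xi Z\,d\xi$. It is positive for $t>1$ and bounded by (6). For $\xi\ge0$ we have $y\ge\ell(t)$, so $|q|\le Ce^{-5y/6}\le Ct^{-5/4}$. Integration by parts, justified by Lemma 2 and interior estimates, gives

$$
N'(t)=Z(t,0)-\int_0^\infty\xi\mu\,d\xi\ge-Ct^{-5/4}N(t).
$$

Hence $N(t)\exp(-4Ct^{-1/4})$ is nondecreasing, and $N$ has a finite positive limit. Call this limit $2\sqrt\pi A$.

The negative half-line contributes little to the first moment. Indeed $|\xi|=\ell(t)-y$ there, so

$$
\int_{-\infty}^0|\xi|Z\,d\xi\le\ell(t)\int_{\mathbb R}Z\,d\xi+Ct^{-3/2}\int_{-\infty}^0|y|e^y\,dy\to0 .
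$$

Therefore

$$
\int_{\mathbb R}\xi Z(t,\xi)\,d\xi\to2\sqrt\pi A. \tag{7}
$$

*Step 2: reflection about the front.* Now fix $y>0$, and put

$$
\Gamma_\rho(\eta)=G_\rho(y-\eta)-G_\rho(y+\eta).
$$

The mean value theorem for the exponential gives

$$
\Gamma_\rho(\eta)=\frac{y\eta\,e^{-\kappa}}{2\sqrt\pi\,\rho^{3/2}}\qquad\text{for some }\ 0\le\kappa\le\frac{(y+|\eta|)^2}{4\rho}. \tag{8}
$$

The identity $\int_0^\infty(G_\rho(0)-G_\rho(z))\,d\rho=|z|/2$ gives

$$
\int_0^\infty|\Gamma_\rho(\eta)|\,d\rho=\min(y,|\eta|)\le|\eta|. \tag{9}
$$

Let $t\ge4$. Write Duhamel's formula for $Z$ from time $\sqrt t$ to time $t$ at the two points $\pm y-\ell(t)$, and subtract. With $\eta=\xi+\ell(t)$, the result is

$$
\begin{aligned}
&e^yu(t,\sigma(t)+y)-e^{-y}u(t,\sigma(t)-y)\\
&\qquad=t^{3/2}\int_{\mathbb R}\Gamma_{t-\sqrt t}(\eta)\,Z(\sqrt t,\xi)\,d\xi-t^{3/2}\int_{\sqrt t}^{t}\int_{\mathbb R}\Gamma_{t-s}(\eta)\,\mu(s,\xi)\,d\xi\,ds .
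\end{aligned}
$$

The second term on the left is bounded by $\sup u$. We split the right side into three parts and let $t\to\infty$.

*The first integral.* By (8), this term equals

$$
(1+o(1))\,\frac{y}{2\sqrt\pi}\int_{\mathbb R}\eta\,e^{-\kappa}Z(\sqrt t,\xi)\,d\xi .
$$

By (6), replacing $e^{-\kappa}$ by $1$ changes the integral by at most

$$
\frac Ct\int_{\mathbb R}|\eta|(y+|\eta|)^2Z(\sqrt t,\xi)\,d\xi=O_y(t^{-1/2}).
$$

Replacing $\eta$ by $\xi$ then changes it by $O(t^{-1/4}\log t)$. By (7), the term tends to $Ay$.

*Times $\sqrt t\le s\le t/2$.* Here $t^{3/2}|\Gamma_{t-s}(\eta)|\le Cy|\eta|$ by (8), and $\int|\eta||\mu(s,\xi)|\,d\xi\le Cs^{-3/2}\log t$ by (5). The contribution is at most $Cy\,t^{-1/4}\log t$, which tends to zero.

*Times $t/2\le s\le t$.* Here $\ell(t)-\ell(s)$ is bounded, so (5) gives $t^{3/2}|\mu(s,\xi)|\le Ce^{-|\eta|/2}$. Integrate first in $s$ and use (9). The contribution is at most $C\int|\eta|e^{-|\eta|/2}\,d\eta$, which does not depend on $y$. ∎

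## 5. The tail determines an entire solution

**Lemma 4.** *Fix $A>0$ and write $\xi=x-2t$. System (3) has at most one bounded solution $(U,Q)$ on $\mathbb R\times\mathbb R$ such that $U>0$, $Q\ge0$ and, for some $C$,*

$$
|e^\xi U-A\xi|\le C,\qquad Q\le C\xi e^{-\xi}\qquad\text{for all }t\in\mathbb R,\ \xi\ge1. \tag{10}
$$

*If this solution exists, it depends only on $\xi$.*

*Proof.* Given two such solutions, set

$$
W=\big(\sqrt{U_1}-\sqrt{U_2}\big)^2+\frac{\varepsilon}{4a}(Q_1-Q_2)^2 .
$$

The first term is convex in $(U_1,U_2)$, since $\sqrt{U_1U_2}$ is concave. By (2) and (3),

$$
\begin{aligned}
D\big(\sqrt{U_1}-\sqrt{U_2}\big)^2
&\le\big(\sqrt{U_1}-\sqrt{U_2}\big)\big[(1-Q_1)\sqrt{U_1}-(1-Q_2)\sqrt{U_2}\big]\\
&=\Big(1-\frac{Q_1+Q_2}2\Big)\big(\sqrt{U_1}-\sqrt{U_2}\big)^2-\frac12(U_1-U_2)(Q_1-Q_2),
\end{aligned}
$$

and

$$
\frac{\varepsilon}{4a}D(Q_1-Q_2)^2\le\frac12(U_1-U_2)(Q_1-Q_2)-\frac{\beta+Q_1+Q_2}{2a}(Q_1-Q_2)^2 .
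$$

The cross terms cancel when we add. Since $\beta,Q_1,Q_2\ge0$, we get

$$
DW\le W .
$$

Equivalently, $h(t,\xi)=e^\xi W(t,2t+\xi)$ satisfies $h_t\le h_{\xi\xi}$.

Boundedness gives $h\le Ce^\xi$. For large $\xi$, (10) gives

$$
h\le\frac{(e^\xi U_1-e^\xi U_2)^2}{e^\xi U_1}+C\xi^2e^{-\xi}\le\frac C\xi .
$$

So $0\le h\le C(1+|\xi|)^{-1}$ at all times. Comparison with the heat equation from time $t-T$ yields

$$
h(t,\cdot)\le C\,G_T*(1+|\cdot|)^{-1}\to0\qquad\text{as }T\to\infty .
$$

Hence $W\equiv0$, which proves uniqueness.

The hypotheses are invariant under the translations $(t,x)\mapsto(t+s,x+2s)$. By uniqueness, so is the solution. ∎

## 6. Proof of the Theorem

**Existence of the front and local convergence.** Let $t_n\to\infty$. By Lemma 1 and interior estimates, a subsequence of $(u,q)(t_n+t,\sigma(t_n)+x)$ converges locally uniformly to a bounded solution $(U,Q)$ of (3) on $\mathbb R\times\mathbb R$, with $U,Q\ge0$.

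Since $\sigma(t_n+t)-\sigma(t_n)\to2t$, we have

$$
(U,Q)(t,2t+\xi)=\lim_{n\to\infty}(u,q)\big(t_n+t,\ \sigma(t_n+t)+\xi\big).
$$

Lemmas 2 and 3 therefore give (10). In particular $U(t,\cdot)\not\equiv0$ for every $t$, so $U>0$ by the strong maximum principle.

By Lemma 4, the limit is a traveling wave $(U,Q)(x-2t)$, and it does not depend on the sequence. Thus, as $t\to\infty$,

$$
(u,q)(t,\sigma(t)+y)\to(U,Q)(y)\qquad\text{locally uniformly in }y. \tag{11}
$$

**Behind the front.** Let

$$
H=u-1-\log u+\frac{\varepsilon}{2a}(q-1)^2\ge0 .
$$

The second equation of (3) can be written as $\varepsilon Dq=a(u-1)-(q+a)(q-1)$, and $q+a\ge1$ by Lemma 1. So (2) gives

$$
DH\le-\tfrac1a(q-1)^2. \tag{12}
$$

Consider the region $\Omega=\{t\ge2,\ x\le\sigma(t)\}$. By Lemma 1, $H$ is bounded on $\Omega\cap\{t\le T\}$ for each $T$. It is also bounded on the boundary $x=\sigma(t)$, because $u(t,\sigma(t))\to U(0)>0$. By the maximum principle, $H$ is bounded on $\Omega$. In particular $\inf_\Omega u>0$.

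Define

$$
m=\lim_{L\to\infty}\ \sup\{H(t,x):\ t\ge L,\ x-\sigma(t)\le-L\}<\infty .
$$

Choose $(t_n,x_n)$ with $t_n\to\infty$, $x_n-\sigma(t_n)\to-\infty$ and $H(t_n,x_n)\to m$. A subsequence of $(u,q)(t_n+t,x_n+x)$ converges to an entire solution of (3) with positive first component. This limit satisfies (12), and $H\le m=H(0,0)$.

By the strong maximum principle, the limit has $H\equiv m$ for $t\le0$. Then (12) forces $q\equiv1$ there, and the second equation of (3) forces $u\equiv1$. Hence $m=0$.

**Uniform convergence.** Let $\delta>0$. By $m=0$ and Lemma 2, there is $L$ such that for $t\ge L$,

$$
|(u,q)-(1,1)|\le\delta\ \text{ if }y\le-L,\qquad |(u,q)|\le\delta\ \text{ if }y\ge L .
$$

By (11), the same bounds hold for $(U,Q)$. So the wave connects $(1,1)$ to $(0,0)$, and the convergence in (11) is uniform on $\mathbb R$.

**Return to the original variables.** The translate $(\hat U,\hat Q)=(U,Q)(\cdot+\log A)$ satisfies (10) with $A=1$. By Lemma 4 it does not depend on the initial data. Set

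$$
U_*(X)=\hat U(\sqrt r\,X),\qquad V_*(X)=1-r+r\hat Q(\sqrt r\,X)-\hat U(\sqrt r\,X).
$$

This is a front of (1) with speed $2\sqrt r$ and the required limits. We have shown that $(u,v)$ converges to it uniformly after the shift

$$
\frac{\sigma(1+r\tau)+\log A}{\sqrt r}=2\sqrt r\,\tau-\frac3{2\sqrt r}\log\tau+X_\infty+o(1).
$$

The $o(1)$ can be dropped because the front is uniformly continuous. This proves the Theorem. ∎

## Appendix. Spectral stability

This appendix is not used above. A remark in [2] draws further conclusions from the selection theory of [3, 4], including robustness under perturbations of the data. That theory needs information on the end states, the tail of the front and the point spectrum. All three can now be checked briefly, for every $\alpha,\varepsilon>0$. Let $(U,Q)$ be the front with $A=1$.

*End states.* In the frame of speed $2$, the dispersion relation at $(0,0)$ is

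$$
\big((\nu+1)^2-\lambda\big)\big((\nu+1)^2-1-\beta/\varepsilon-\lambda\big)=0 .
$$

It has a nondegenerate double root at $(\lambda,\nu)=(0,-1)$. For $\nu=-1+ik$, its roots are $\lambda=-k^2$ and $\lambda=-k^2-1-\beta/\varepsilon$. At $(1,1)$ the reaction Jacobian has trace $-(\beta+2)/\varepsilon<0$ and determinant $a/\varepsilon>0$. Since the diffusivities are equal, this state is strictly stable.

*Tail.* By (3) and (10), the functions $z=e^\xi U$ and $\zeta=e^\xi Q$ are $O(\xi)$ at $+\infty$ and satisfy

$$
z''=O(\xi^2e^{-\xi}),\qquad \varepsilon\zeta''-(\varepsilon+\beta)\zeta=-az+O(\xi^2e^{-\xi}).
$$

Solving these equations gives, for some $\xi_0$,

$$
(U,Q)=\Big(1,\frac{a}{\varepsilon+\beta}\Big)(\xi+\xi_0)e^{-\xi}+O(e^{-3\xi/2}).
$$

*No unstable eigenvalue and no resonance.* Let $\operatorname{Re}\lambda\ge0$, and suppose $(f,g)=e^{\lambda t}(\varphi,\psi)(x-2t)$ solves the linearized system

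$$
Df=(1-Q)f-Ug,\qquad \varepsilon Dg=af-(\beta+2Q)g,
$$

with $(1+e^\xi)(|\varphi|+|\psi|)$ bounded. The function $W=|f|^2/U+\frac\varepsilon a|g|^2$ is convex in $(f,g,U)$. The cross terms cancel as in Lemma 4, and (2) gives

$$
DW\le(1-Q)\frac{|f|^2}{U}-\frac2a(\beta+2Q)|g|^2\le W .
$$

So $h=e^\xi\big(|\varphi|^2/U+\frac\varepsilon a|\psi|^2\big)$ satisfies $h''\ge2(\operatorname{Re}\lambda)h\ge0$. It is nonnegative and convex, and it tends to zero at both ends. Hence $h\equiv0$, and $\varphi=\psi=0$.

These are Hypotheses 1–4 of [3].
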